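# The functor of primitive elements has monadic length one: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni, Gómez-Torrecillas and Menini proved that the functor sending a bialgebra to its space of primitive elements has monadic length at most 2, and that its monadic decomposition ends with the (restricted) enveloping algebra. We give a short, self-contained proof over any field, based on one leading-word lemma applied twice. It uses neither braided Lie theory nor the theorems of Poincaré–Birkhoff–Witt, Friedrichs or Milnor–Moore. It also shows that the length is exactly 1, which answers a question of Ardizzoni, Goyvaerts and Menini.

## 1. Introduction

### Setting

Let $k$ be a field of characteristic $p\ge 0$. **If $p=0$, omit every clause involving $p$, and the word "restricted".** In an associative algebra we write $[a,b]=ab-ba$. Ideals are two-sided.

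For a bialgebra $(H,\Delta,\varepsilon)$, let
$$PH=\{a\in H:\ \Delta a=a\otimes 1+1\otimes a\}.$$
The counit $\varepsilon$ vanishes on $PH$. Since $a\otimes 1$ commutes with $1\otimes b$, the space $PH$ is closed under commutators and $p$-th powers. An ideal generated by primitive elements is a coideal, so the quotient by it is a bialgebra.

Let $TV$ be the tensor bialgebra of a vector space $V$, in which the elements of $V$ are primitive. A linear map $f:V\to PH$ extends uniquely to a bialgebra map $\hat f:TV\to H$. Thus $T$ is left adjoint to $P:\mathrm{Bialg}_k\to \mathrm{Vect}_k$. The unit is the inclusion $V\subseteq PTV$, and the counit $e_H:TPH\to H$ multiplies out tensors.

Put $\mathcal B_0=\mathrm{Vect}_k$, $L_0=T$ and $R_0=P$. Given an adjunction $L_n\dashv R_n$, define:

- $\mathcal B_{n+1}$, the category of algebras over the monad $R_nL_n$;
- $U_{n,n+1}:\mathcal B_{n+1}\to\mathcal B_n$, the forgetful functor;
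- $R_{n+1}:\mathrm{Bialg}_k\to\mathcal B_{n+1}$, the comparison functor, and $L_{n+1}$, its left adjoint if there is one.

The *monadic length* of $P$ is the least $N$ for which $L_N$ is full and faithful. An adjunction is *idempotent* if the multiplication of its monad is invertible.

Explicitly, an object of $\mathcal B_1$ is a vector space $V$ with a linear map $\mu:PTV\to V$ such that
$$\mu|_V=\mathrm{id}_V,\qquad \mu\circ Pe_{TV}=\mu\circ PT\mu. \tag{1}$$
The first comparison functor is $R_1H=(PH,Pe_H)$.

For $(V,\mu)\in\mathcal B_1$ and $x,y\in V$, put
$$[x,y]_\mu=\mu(xy-yx),\qquad x^{[p]}=\mu(x^p).$$
Define two ideals of $TV$:
$$I=\big(z-\mu(z)\ :\ z\in PTV\big),\qquad J=\big(xy-yx-[x,y]_\mu,\ \ x^p-x^{[p]}\ :\ x,y\in V\big).$$

**Theorem.**

**(a)** *The functor $R_1$ has a left adjoint, given by $L_1(V,\mu)=TV/I$.*

**(b)** *For every $(V,\mu)\in\mathcal B_1$, we have $I=J$, and the unit $V\to P(TV/I)$ is bijective.*

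**(c)** *For every $(V,\mu)\in\mathcal B_1$, the operations $[x,y]_\mu$ and $x^{[p]}$ make $V$ a restricted Lie algebra, and $L_1(V,\mu)$ is its restricted universal enveloping algebra $TV/J$.*

**(d)** *The adjunction $(L_1,R_1)$ is idempotent. The functor $L_2$ exists, is full and faithful, and sends each $((V,\mu),\mu_1)\in\mathcal B_2$ to $TV/J$. The monadic length of $P$ is exactly 1.*

### Previous results

The main theorem of Ardizzoni, Gómez-Torrecillas and Menini [1, Theorem 3.4; Theorem 2.4 in the arXiv version] consists of (a), of (c) for objects coming from $\mathcal B_2$, and of (d) with "at most 2" in place of "exactly 1". Their proof identifies $L_1(V,\mu)$ with an enveloping algebra of a braided vector space with a bracket. It then imports three results from earlier papers:

- the flip braiding has combinatorial rank at most one;
- a theorem computing the primitives of braided enveloping algebras under that rank hypothesis;
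- the identification of these algebras with the classical enveloping algebras.

The first and third are handled separately in characteristics $0$ and $p$.

Later, $\mathcal B_2$ was shown to be equivalent to the category of restricted Lie algebras. Ardizzoni and Menini [2] did this for $p=0$, through their theory of Milnor–Moore categories and a result of Kharchenko. That work also reproves the bound 2 in characteristic zero. Ardizzoni, Goyvaerts and Menini [3] treated $p>0$, using [1] and the Milnor–Moore theorem [6]. They note that they do not know whether the bound 2 is sharp, and ask whether $L_1$ is full and faithful [3, §1, first Question]. The bound is still stated as "at most 2" in [4].

There is also a route through classical theorems. Milnor and Moore [6, §§5–6] show that every restricted Lie algebra is the space of primitives of its restricted enveloping algebra. Applied to free objects, this identifies $PT$ with the free restricted Lie algebra monad, and the Theorem can be deduced from these two facts. That route rests on the Poincaré–Birkhoff–Witt (PBW) theorem and on Jacobson's restricted version of it [7].

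### What is new

We give a proof that needs none of these results and treats all characteristics together. Beyond the facts recalled above, it uses only linear algebra and basic properties of adjunctions. It gives the sharp length, and so answers the question in [3] affirmatively.

The simplification comes from (1), which makes $\ker\mu$ a restricted Lie ideal of $PTV$. We can therefore work entirely with Lie algebras that already lie inside a bialgebra. We never construct a basis or a representation of an enveloping algebra, and we never use the Jacobi identity.

The two devices in the lemma below are classical. Straightening words is the easy half of the PBW argument. The iterated reduced coproduct is a standard tool in proofs of the Cartier–Milnor–Moore theorem; see, for example, [5, §3.3]. The statement of the lemma can also be deduced from the classical theory. Here we prove it directly, by applying both devices to a single minimal word while keeping track of an ideal.

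## 2. The lemma

**Lemma.** *Let $H$ be a bialgebra and let $\mathfrak s\subseteq\mathfrak g\subseteq PH$ be subspaces, both closed under $p$-th powers, with $[\mathfrak g,\mathfrak g]\subseteq\mathfrak g$ and $[\mathfrak g,\mathfrak s]\subseteq\mathfrak s$. Suppose that $\mathfrak g$ generates $H$ as an algebra. Then every primitive element of the ideal $H\mathfrak sH$ lies in $\mathfrak s$. In particular, $PH=\mathfrak g$.*

*Proof.* Choose a well-ordered basis $X$ of $\mathfrak g$ that contains a basis $Y$ of $\mathfrak s$. Order the words in the alphabet $X$ first by length and then lexicographically. This is a well-order. Write $\bar u\in H$ for the product of the letters of a word $u$. Call $u$ *marked* if it contains a letter of $Y$. The elements $\bar u$ with $u$ marked span $H\mathfrak sH$.

Let $z\neq0$ be a primitive element of $H\mathfrak sH$. Write it as a finite sum
$$z=\sum_u c_u\,\bar u$$
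over distinct marked words, with all $c_u\ne0$. Choose this expression so that its largest word $w=x_1\cdots x_n$ is as small as possible.

*We claim that $x_1\le\dots\le x_n$, and that each letter occurs fewer than $p$ times in $w$.* Otherwise $w$ contains two adjacent letters $yx$ with $y>x$, or $p$ consecutive copies of a letter $x$. In the first case, substitute $yx=xy+[y,x]$ and expand $[y,x]\in\mathfrak g$ in the basis $X$. In the second, expand $x^p\in\mathfrak g$ in the basis $X$. Either step expresses $\bar w$ through smaller words. These words are still marked, because $[y,x]\in\mathfrak s$ if $x$ or $y$ is in $Y$, and $x^p\in\mathfrak s$ if $x\in Y$. This contradicts the choice of $w$ and proves the claim.

Suppose that $n\ge2$. Let $\Delta_n:H\to H^{\otimes n}$ be the iterated coproduct. Put $\rho(h)=h-\varepsilon(h)1$ and $\delta=\rho^{\otimes n}\circ\Delta_n$. For primitive $a_1,\dots,a_m$ we have
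$$\Delta_n(a_1\cdots a_m)=\prod_{i=1}^m\ \sum_{j=1}^n 1^{\otimes (j-1)}\otimes a_i\otimes 1^{\otimes (n-j)}.$$
The map $\rho$ kills $1$ and fixes every nonempty product of primitives. So $\rho^{\otimes n}$ keeps exactly those terms of the expanded product in which each of the $n$ positions receives some $a_i$. Hence
$$\delta(a_1\cdots a_m)=\begin{cases}0,& m<n,\\[2pt] \sum_{\sigma\in S_n}a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)},& m=n.\end{cases}\tag{2}$$

Since $z$ is primitive, (2) with $m=1$ gives
$$0=\delta(z)=\sum_u c_u\,\delta(\bar u).$$
The $n$-fold tensors of letters of $X$ are linearly independent in $H^{\otimes n}$. Consider the coefficient of $x_1\otimes\dots\otimes x_n$ on the right. By (2), only rearrangements $u$ of $w$ contribute to it. But $w$ is the smallest of its rearrangements, being nondecreasing, and it is the largest word in the sum. So only $w$ contributes, and the coefficient is
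$$c_w\prod_{x\in X} m_x!\,,$$
where $m_x$ is the number of occurrences of $x$ in $w$. By the claim this is nonzero in $k$, a contradiction.

Thus $n=1$. Every word in the sum is then a single letter of $Y$, and $z\in\mathfrak s$.

For the last assertion take $\mathfrak s=\mathfrak g$. Since $\mathfrak g$ generates $H$, we have $H\mathfrak gH=\ker\varepsilon\supseteq PH$. ∎

## 3. Proof of the Theorem

Fix $(V,\mu)\in\mathcal B_1$ and put $S=\ker\mu$. Since $\mu$ is a projection of $PTV$ onto $V$, we have
$$S=\{z-\mu(z):z\in PTV\},\qquad V\cap S=0.$$
So $I$ is generated by $S$, and $J$ is generated by a subset of $S$. In particular $J\subseteq I$, and both $TV/I$ and $TV/J$ are bialgebras.

**(a)** This is essentially the computation in [1]. A linear map $f:V\to PH$ is a morphism $(V,\mu)\to R_1H$ if and only if $f\circ\mu=Pe_H\circ PTf$. Since $e_H\circ Tf=\hat f$, this says that $\hat f(\mu(z))=\hat f(z)$ for all $z\in PTV$, that is, $\hat f(I)=0$. We obtain a natural bijection
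$$\mathcal B_1\big((V,\mu),R_1H\big)\cong \mathrm{Bialg}_k(TV/I,H).$$
Hence $L_1(V,\mu)=TV/I$, and the unit $\eta_1$ is given by $v\mapsto v+I$.

**(b)** For $a,b\in PTV$, evaluate the second identity of (1) on the primitive elements $a\otimes b-b\otimes a$ and $b^{\otimes p}$ of $T(PTV)$. This gives
$$\mu([a,b])=\mu\big([\mu(a),\mu(b)]\big),\qquad \mu(b^p)=\mu\big(\mu(b)^p\big).$$
Both right-hand sides vanish when $b\in S$. So the Lemma applies with $H=TV$, $\mathfrak g=PTV$ and $\mathfrak s=S$. It gives $V\cap I\subseteq S$, and therefore
$$V\cap I=0. \tag{3}$$

Now take $H=TV/J$, and let $\mathfrak g=\mathfrak s$ be the image of $V$. This subspace consists of primitives and generates $H$. By the definition of $J$, it is closed under commutators and $p$-th powers. The Lemma gives
$$P(TV/J)=(V+J)/J. \tag{4}$$

Let $s\in S$. Its class in $TV/J$ is primitive, so by (4) there is $v\in V$ with $s-v\in J$. Then $v\in V\cap I$, so $v=0$ by (3), and $s\in J$. Hence $I=J$. The unit $V\to P(TV/I)$ is injective by (3) and surjective by (4).

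**(c)** By the definition of $J$, the linear bijection $V\to P(TV/J)$ carries $[x,y]_\mu$ to the commutator and $x^{[p]}$ to the $p$-th power. A subspace of an associative algebra that is closed under these two operations is a restricted Lie algebra. Hence so is $V$. Its restricted universal enveloping algebra is by definition $TV/J$, which equals $L_1(V,\mu)$ by (a) and (b).

**(d)** A bijective morphism in $\mathcal B_1$ is an isomorphism, so $\eta_1$ is invertible by (b). Equivalently, $L_1$ is full and faithful. The multiplication of the monad $R_1L_1$ is a left inverse of the isomorphism $R_1L_1\eta_1$. It is therefore invertible, and $(L_1,R_1)$ is idempotent.

Each $B\in\mathcal B_1$ now has exactly one $R_1L_1$-algebra structure, namely $(\eta_1B)^{-1}$. By naturality, every morphism respects these structures. So $U_{1,2}$ is an isomorphism of categories. Since $U_{1,2}R_2=R_1$, the functor $L_2=L_1U_{1,2}$ is left adjoint to $R_2$. It is full and faithful, and it sends $((V,\mu),\mu_1)$ to $TV/J$.

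Finally, $L_0=T$ is not full and faithful, because its unit is not surjective: if $x,y$ are linearly independent vectors of a space $W$, then $xy-yx\in PTW\setminus W$. So the monadic length of $P$ is exactly 1. ∎

## References

These are cited for credit and comparison only. No result from them is used in the proofs.

1. A. Ardizzoni, J. Gómez-Torrecillas and C. Menini, *Monadic decompositions and classical Lie theory*, Appl. Categ. Structures 23 (2015). arXiv:1203.2881.
2. A. Ardizzoni and C. Menini, *Milnor–Moore categories and monadic decomposition*, J. Algebra 448 (2016), 488–563. arXiv:1401.2037.
3. A. Ardizzoni, I. Goyvaerts and C. Menini, *Restricted Lie algebras via monadic decomposition*, Algebr. Represent. Theory 21 (2018). arXiv:1510.02587.
4. A. Ardizzoni and C. Menini, *Monadic vs adjoint decomposition*, J. Pure Appl. Algebra 226 (2022), 106945. arXiv:1911.11527.
5. L. Foissy, *Les algèbres de Hopf des arbres enracinés décorés*, arXiv:math/0105212.
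6. J. W. Milnor and J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. (2) 81 (1965), 211–264.
7. N. Jacobson, *Restricted Lie algebras of characteristic $p$*, Trans. Amer. Math. Soc. 50 (1941), 15–25.
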